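\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xii}{x^{(i)}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\|#1\|_{\mathrm{av}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{The Exact Approximation Threshold of the\\ Furthest Hyperplane Problem with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how well the Furthest Hyperplane Problem (FHP) can be approximated when some of the points may be discarded. The problem asks for a hyperplane through the origin that is as far as possible from $n$ given points. Karnin, Liberty, Lovett, Schwartz and Weinstein showed that it has no PTAS, and that $\alpha$ times the optimal margin can be attained after discarding a $3\alpha$ fraction of the points.

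We show that the right fraction is $G(\alpha)=\Pr[|g|<\alpha]$, where $g$ is a standard Gaussian. First, we give an efficient algorithm that attains it for every $\alpha\in(0,1]$. Next, we prove that it is NP-hard to discard fewer than $(1-\eps)G(\alpha)n-n^{\eps}$ points, even when $\alpha$ depends on $n$. Finally, we treat the non-separable case, where only a fraction $c$ of the points is promised to have the margin. For all $c\in(0,1]$ and $\alpha\in(0,1)$ we give an algorithm and a matching NP-hardness result. The threshold is given by a variational formula, and it is exponentially small in $1/c$ as $c\to0$.
\end{abstract}

\section{Introduction}

A Support Vector Machine separates labeled points by a hyperplane of maximal margin. When the labels are missing, one can still look for a hyperplane that cuts through the data and stays far from it. This is the idea behind maximum margin clustering~\cite{Xu}. Karnin et al.~\cite{KLLSW} studied its complexity through the Furthest Hyperplane Problem (FHP). Given $x^{(1)},\dots,x^{(n)}\in\R^d$, the task is to find a unit vector attaining
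\begin{equation}\label{eq:fhp}
\theta=\max_{\|w\|=1}\ \min_{1\le i\le n}|\ip{w,\xii}|.
\end{equation}

They proved that approximating $\theta$ within some constant factor close to $1$ is NP-hard, and asked whether any constant factor is achievable. They also gave an efficient algorithm that obtains margin $\alpha\theta$ on all but a $3\alpha$ fraction of the points ($5\alpha$ in the preliminary version). We know of no later improvement of either bound. Earlier, Luo et al.~\cite{LSTZ} had analyzed Gaussian rounding of a semidefinite relaxation of an equivalent problem. Their analysis gives an $O(n)$ approximation when no point is discarded.

These results leave two questions open. The first is how many points an efficient algorithm has to discard. The hardness result of~\cite{KLLSW} is consistent with an algorithm that finds margin $\theta/2$ and discards nothing. The second is what can be done when even the best hyperplane has outliers, as is usual in learning. We answer both.

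\subsection{Results and techniques}

Let $g$ be a standard Gaussian, and write $G(t)=\Pr[|g|<t]$ and $T(t)=1-G(t)$.

In Section~\ref{sec:alg} we give two algorithms. The first is for the \emph{separable} case~\eqref{eq:fhp}. It obtains margin $\alpha\theta$ on all but a $G(\alpha)\le\sqrt{2/\pi}\,\alpha$ fraction of the points (Theorem~\ref{thm:alg1}). The relaxation and the rounding are essentially those of~\cite{LSTZ}; what we add is a sharp analysis. The second algorithm is for the \emph{non-separable} case, in which some hyperplane has margin $\theta$ on a fraction $c$ of the points. It obtains margin $\alpha\theta$ on a fraction $F(c,\alpha)-\eps$, where $F$ is the function in Definition~\ref{def:F} (Theorem~\ref{thm:alg2}). This function satisfies
\[
F(1,\alpha)=T(\alpha),\qquad F(c,\alpha)=c\,T(\alpha)-O(\alpha^2),
\]
and, for fixed $\alpha$ and all small enough $c$,
\[
\tfrac12\,T(\alpha/\sqrt c)\le F(c,\alpha)\le T(\alpha/\sqrt c).
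\]
The algorithm guesses a few coordinates of the solution in order to remove the large eigenvalues of a covariance matrix. This is in the spirit of global correlation rounding~\cite{BaRaSt,RT}.

In Section~\ref{sec:hard} we prove our main results: both algorithms are optimal. In the separable case it is NP-hard to improve the number of discarded points by a factor $1-\eps$, for every $\alpha$ between $n^{-1+\eps}$ and $1$ (Theorem~\ref{thm:hard1}). In particular, FHP has no constant factor approximation unless P${}={}$NP. In the non-separable case it is NP-hard to exceed the fraction $F(c,\alpha)+\eps$ (Theorem~\ref{thm:hard2}). As in Raghavendra's theorem for constraint satisfaction~\cite{Rag}, the examples on which rounding does worst serve as the gadgets of the reduction. Our reductions start from ordinary Label Cover.

The starting point is the method of Guruswami, Raghavendra, Saket and Wu~\cite{GRSW} and of Bri\"et, Regev and Saket~\cite{BRS}. It encodes smooth Label Cover~\cite{Khot} as a subspace of block vectors. When the instance is unsatisfiable, most blocks have no large coordinate, so their random projections look Gaussian. We add two ingredients. The first is a gadget that looks Gaussian, up to a small \emph{relative} error, at arbitrarily small scales. The second is a transformation of the subspace after which almost no block is noticeably longer than the average (Theorem~\ref{thm:flat}). It prevents a hyperplane from gaining by spending all of its norm on a part of the instance. Tensoring subspaces is a standard way to amplify gaps (see, e.g.,~\cite{Bha}). Our transformation follows it by a splicing of blocks at a random scale.

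Finding a direction with heavy tails was shown to be hard under the Small Set Expansion hypothesis in~\cite{BBHKSZ,HL}. Those results control moments, whereas ours control tail probabilities, so they are incomparable.

\section{Preliminaries and notations}\label{sec:prelim}

Points are counted with multiplicity, and $\|\cdot\|$ is the Euclidean norm. The \emph{margin} of a point $x$ with respect to a unit vector $w$ is $|\ip{w,x}|$. All statements are invariant under scaling, so we do not normalize the points. We write $\phi$ and $\Phi$ for the density and distribution function of $g$, and set $G(\infty)=1$. Since $G$ is concave, $G(\lambda t)\ge\lambda G(t)$ for $\lambda\in[0,1]$, and $G(t)\ge\frac23\min(t,1)$.

We use the Berry--Esseen theorem in the following form~\cite{She}. If $X_1,\dots,X_L$ are independent and centered, and their variances sum to $1$, then $|\Pr[\sum X_\ell\le t]-\Phi(t)|\le\sum\E|X_\ell|^3$ for all $t$.

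Our algorithms are randomized. As is customary, we describe them as if semidefinite programs could be solved, and Gaussians sampled, exactly. Our reductions are deterministic and output rational points.

\begin{definition}[Models and the threshold]\label{def:F}
A \emph{model} is a triple $(P,Q,\xi)$ of real random variables, taking finitely many values and independent of $g$, such that $Q\ge0$, $\E[\xi\mid P,Q]=0$ and $\E[\xi^2\mid P,Q]=1$. It is \emph{$c$-feasible} if $\Pr[|aP+bQ\xi|\ge1]\ge c$ for some $a,b$ with $a^2+b^2\le1$. For $c\in(0,1]$ and $\alpha\in(0,1)$ let
\[
F(c,\alpha)=\inf_{c\text{-feasible models}}\ \ \sup_{a^2+b^2\le1}\ \Pr\big[|aP+bQg|\ge\alpha\big].
\]
\end{definition}

One should think of $P$ as the coordinate of a random input point along a direction that an algorithm can find. The product $Q\xi$ is its coordinate along a hidden direction, for which the algorithm can only substitute a Gaussian of the same variance. The next two lemmas are proved in Appendix~\ref{app}.

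\begin{lemma}\label{lem:gauss}
Let $0<\beta\le1$.
\begin{enumerate}
\item[(a)] If $\sigma\ge0$ is a random variable with $\E\sigma^2\le1$, then $\E\,G(\beta/\sigma)\ge G(\beta)$.
\item[(b)] If $m,\sigma$ are numbers with $m^2+\sigma^2=1$, then $\Pr[|m+\sigma g|\ge\beta]\ge T(\beta)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:F}
Let $\psi(s)=T(\alpha/\sqrt s)$, and let $\check\psi$ be the largest convex function on $[0,1]$ that is at most $\psi$.
\begin{enumerate}
\item[(a)] $\frac12\check\psi(c)\le F(c,\alpha)\le\check\psi(c)$. For fixed $\alpha$ and small enough $c$ we have $\check\psi(c)=\psi(c)$.
\item[(b)] $\frac{c-\alpha^2}{1-\alpha^2}\,T(\alpha)\le F(c,\alpha)\le c\,T(\alpha)$.
\item[(c)] $F$ is continuous in each variable on $(0,1]\times(0,1)$.
\end{enumerate}
\end{lemma}

\section{Approximation algorithms}\label{sec:alg}

\subsection{The separable case}

Assume that $\theta>0$. Find a matrix $W\succeq0$ of trace $1$ that maximizes $t=\min_i\ip{\xii,W\xii}$. If $w^*$ is optimal in~\eqref{eq:fhp} then $w^*w^{*\top}$ is feasible, so $t\ge\theta^2$. Sample $z\sim\N(0,W)$ and output $w=z/\|z\|$.

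The random variables $\ip{z,\xii}$ and $\|z\|$ are dependent, and bounding them separately loses a constant factor. The next claim treats them together. Extremal problems of this kind were studied by Bakirov~\cite{Bak}; the case we need has a short proof.

\begin{claim}\label{cl:ratio}
Let $h$ be a standard Gaussian vector, $u$ a unit vector, and $W\succeq0$ a matrix of trace $1$. For $0<\alpha\le1$ we have $\Pr[\ip{u,h}^2<\alpha^2\ip{h,Wh}]\le G(\alpha)$.
\end{claim}

\begin{proof}
The matrix $uu^\top-\alpha^2W$ has at most one positive eigenvalue, and its trace is $1-\alpha^2\ge0$. So its eigenvalues are $\lambda_0,-\lambda_1,\dots,-\lambda_{d-1}$, where all $\lambda_k\ge0$ and $\lambda_0\le1$. If $\lambda_0=0$, the matrix vanishes and the probability is $0$. Otherwise
\[
\sum_{k\ge1}\lambda_k=\lambda_0-(1-\alpha^2)\le\alpha^2\lambda_0.
\]
The probability equals $\E\,G(\sqrt Z)$, where $Z=\sum_{k\ge1}\lambda_kg_k^2/\lambda_0$ and the $g_k$ are independent standard Gaussians. The function $G(\sqrt{\cdot})$ is concave and increasing, and $\E Z\le\alpha^2$. Jensen's inequality finishes the proof.
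\end{proof}

\begin{theorem}\label{thm:alg1}
The algorithm above runs in polynomial time. For every $i$ and every $\alpha\in(0,1]$, its output satisfies $\Pr[|\ip{w,\xii}|<\alpha\theta]\le G(\alpha)$.
\end{theorem}

\begin{proof}
Write $z=W^{1/2}h$ and $W^{1/2}\xii=\sigma u$, where $\|u\|=1$ and $\sigma\ge\sqrt t\ge\theta$. If $|\ip{w,\xii}|<\alpha\sqrt t$, then $\ip{u,h}^2<\alpha^2\ip{h,Wh}$. Apply Claim~\ref{cl:ratio}.
\end{proof}

By Markov's inequality, with probability at least $1/(n+1)$ fewer than $G(\alpha)n+1$ points have margin below $\alpha\sqrt t$. This event can be checked, so repetition achieves it with high probability.

\subsection{The non-separable case}

We are now given $\theta$ and $c$, with the promise that some unit vector $w^*$ has margin at least $\theta$ on at least $cn$ points. Scale the points so that $\theta=1$. Let $\mathcal K$ be the set of matrices
\[
M=\begin{pmatrix}1&\mu^\top\\ \mu&S\end{pmatrix}\succeq0,\qquad \tr S\le1,
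\]
for which there are decompositions into positive semidefinite matrices
\[
\begin{pmatrix}1&\ip{\mu,\xii}\\ \ip{\mu,\xii}&\ip{\xii,S\xii}\end{pmatrix}
=\sum_{k\in\{-1,0,1\}}\begin{pmatrix}p_{ik}&m_{ik}\\ m_{ik}&s_{ik}\end{pmatrix}\qquad(1\le i\le n)
\]
satisfying $km_{ik}\ge p_{ik}$ for $k=\pm1$, and $\sum_i(p_{i,1}+p_{i,-1})\ge cn$.

The set $\mathcal K$ is compact and convex. It contains the matrix $M^*$ given by $\mu=w^*$ and $S=w^*w^{*\top}$. Indeed, for each $i$ use only the summand $k=1$ if $\ip{w^*,\xii}\ge1$, only $k=-1$ if $\ip{w^*,\xii}\le-1$, and only $k=0$ otherwise.

\paragraph{Algorithm.} Fix a small $\eps>0$ and put $\delta=\eps^4$. Explore the following search tree, whose root is $\mathcal K$.
\begin{enumerate}
\item If the current set is empty, abandon the branch. Otherwise let $M$ be its element of least Frobenius norm, and let $W=S-\mu\mu^\top\succeq0$.
\item If some unit vector $u$ has $\ip{u,Wu}>\delta$, fix one such $u$ and branch. For each $t\in\delta\mathbb Z\cap[-1,1]$, create a child by adding the linear constraint $\ip{u,Su}-2t\ip{\mu,u}+t^2\le\delta^2$.
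\item Otherwise sample $z\sim\N(0,W)$. Return the unit vector in the span of $\mu$ and $z$ that has margin at least $\alpha$ on the largest number of points, and halt.
\end{enumerate}
Step 3 is efficient, because each point has margin at least $\alpha$ on at most two closed arcs of the circle.

\begin{claim}\label{cl:depth}
The tree has depth at most $144/\delta^2$, and the algorithm reaches Step 3.
\end{claim}

\begin{proof}
Let $M$ be the matrix at a node and $M'$ the matrix at a child. The new constraint reads $\ip{u,W'u}+(\ip{\mu',u}-t)^2\le\delta^2$. Since $\|\mu\|,\|\mu'\|\le1$,
\[
\delta/2\le\ip{u,(W-W')u}\le\|S-S'\|_F+2\|\mu-\mu'\|\le3\|M-M'\|_F.
\]
As $M$ is the point of least norm in a convex set containing $M'$,
\[
\|M'\|_F^2\ge\|M\|_F^2+\|M'-M\|_F^2\ge\|M\|_F^2+\delta^2/36.
\]
Every $M\in\mathcal K$ has $\|M\|_F\le\tr M\le2$, which bounds the depth. Finally, when a node containing $M^*$ branches, a child with $|t-\ip{w^*,u}|\le\delta$ also contains $M^*$. So some branch is never abandoned.
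\end{proof}

\begin{claim}\label{cl:round}
Suppose that $\alpha'=(1+2\eps)\alpha<1$. In expectation, the output has margin at least $\alpha$ on a fraction at least $F(c,\alpha')-4\eps$ of the points.
\end{claim}

\begin{proof}
We build a model from the matrix $M$ used in Step 3. Put $\mu_i=\ip{\mu,\xii}$ and $\sigma_i=\ip{\xii,W\xii}^{1/2}$. Let $Y_i$ take the value $m_{ik}/p_{ik}$ with probability $p_{ik}$. Since $m_{ik}^2\le p_{ik}s_{ik}$, it has mean $\mu_i$ and variance at most $\sigma_i^2$. Also $\Pr[|Y_i|\ge1]\ge p_{i,1}+p_{i,-1}$.

We may assume that the variance is exactly $\sigma_i^2$. If it is smaller, mix in a suitable amount of the uniform distribution on $\{\mu_i\pm R\}$, where $R=1+|\mu_i|+\sigma_i$. This keeps the mean and does not decrease $\Pr[|Y_i|\ge1]$. Thus $Y_i=\mu_i+\sigma_i\xi_i$ for some $\xi_i$ of mean $0$ and variance $1$.

Let $A=\|\mu\|^2+\eps$, $B=\tr W+\eps$ and $\kappa=\sqrt{1+2\eps}$, so that $A+B\le\kappa^2$. For a uniformly random $i$, set
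\[
P=\kappa\mu_i/\sqrt A,\qquad Q=\kappa\sigma_i/\sqrt B,\qquad\xi=\xi_i.
\]
The pair $(\sqrt A/\kappa,\sqrt B/\kappa)$ shows that this model is $c$-feasible. Hence some $(a,b)$ in the unit disc has $\Pr[|aP+bQg|\ge\alpha']\ge F(c,\alpha')-\eps$. Let
\[
w'=\kappa\big(a\mu/\sqrt A+bz/\sqrt B\big).
\]
Over the choice of $i$ and $z$, the number $\ip{w',\xii}$ is distributed as $aP+bQg$.

It remains to bound $\|w'\|$. Recall that $W\preceq\delta I$. The variable $\ip{\mu,z}/\sqrt{AB}$ has mean $0$ and variance at most $\delta/B\le\eps^3$. The variable $\|z\|^2/B$ has mean at most $1$ and variance $2\tr(W^2)/B^2\le2\eps^3$. By Chebyshev's inequality, with probability at least $1-3\eps$ both are within $\eps$ of their means. In that case
\[
\|w'\|^2\le\kappa^2\big(a^2+\eps+b^2(1+\eps)\big)\le(1+2\eps)^2,
\]
so every point with $|\ip{w',\xii}|\ge\alpha'$ has margin at least $\alpha$ with respect to $w'/\|w'\|$. This vector is a candidate in Step 3.
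\end{proof}

The two claims and the continuity of $F$ give the following theorem.

\begin{theorem}\label{thm:alg2}
Fix $c\in(0,1]$, $\alpha\in(0,1)$ and $\eps>0$. There is a polynomial time algorithm that takes the points and a number $\theta>0$ and has the following guarantee. If some hyperplane has margin at least $\theta$ on at least $cn$ points, then in expectation the output has margin at least $\alpha\theta$ on at least $(F(c,\alpha)-\eps)n$ points.
\end{theorem}

\section{Hardness of approximation}\label{sec:hard}

In this section we show that Theorems~\ref{thm:alg1} and~\ref{thm:alg2} cannot be improved. We first reduce Label Cover to a problem about subspaces, which suffices for the separable case. We then strengthen the subspace problem and deduce the non-separable case.

\begin{definition}[Block vectors]
For finite sets $V$ and $\Lambda$, a \emph{block vector} $f\in\R^{V\times\Lambda}$ consists of blocks $f_v\in\R^\Lambda$, one for each $v\in V$. We write $\av f^2=\E_v\|f_v\|^2$, where $v$ is uniform in $V$. We call $f$ a \emph{dictator} if every block is a standard basis vector.
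\end{definition}

\begin{theorem}[Hardness of Label Cover~\cite{ALMSS,AS,Raz}]\label{thm:lc}
For every $\gamma>0$ there are an integer $R\ge2$ and a polynomial time reduction with the following properties. It maps a 3-CNF formula $\varphi$ to a bipartite graph $(U,U',E)$, in which all vertices of $U$ have the same degree, and to maps $\pi_e:[R]\to[R]$ for $e\in E$. Say that a labeling $\lambda:U\cup U'\to[R]$ satisfies $e=(u,u')$ if $\pi_e(\lambda(u))=\lambda(u')$.
\begin{itemize}
\item Completeness: if $\varphi$ is satisfiable, some labeling satisfies every edge.
\item Soundness: otherwise, no labeling satisfies more than a $\gamma$ fraction of the edges.
\end{itemize}
\end{theorem}

\subsection{Reduction from Label Cover to a subspace problem}

The next theorem is a scale invariant form of the construction in~\cite{GRSW,BRS}, combined with the smoothing of~\cite{Khot}. We include a proof because we need a conclusion about very short blocks as well.

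\begin{theorem}\label{thm:sub}
For every $\eta\in(0,1)$ there are a finite set $\Lambda$ and a polynomial time reduction that maps a formula $\varphi$ to a set $V$ and a rational subspace $H\subseteq\R^{V\times\Lambda}$, such that:
\begin{itemize}
\item Completeness: if $\varphi$ is satisfiable, $H$ contains a dictator.
\item Soundness: otherwise, every $f\in H$ has $\Pr_v\big[\|f_v\|_\infty>\eta\|f_v\|\big]\le\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:lc} with $\gamma=\eta^3/8$. Let $k=\lceil(4R/\eta)^4\rceil$, $V=U^k$ and $\Lambda=[R]^k$. For $i\in[k]$ and $e\in E$, let $\pi_{i,e}:\Lambda\to\Lambda$ apply $\pi_e$ to the $i$-th coordinate and fix the others. For $v\in V$ and an edge $e=(v_i,u')$, define the \emph{image} of $f_v$ to be the vector in $\R^\Lambda$ whose entry at $\ell'$ is the sum of $f_v$ over the fiber $\pi_{i,e}^{-1}(\ell')$. Let $H$ consist of those $f$ for which this image depends only on $(i,v_{-i},u')$, where $v_{-i}$ is $v$ without its $i$-th coordinate. These are polynomially many linear equations.

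For completeness, take a labeling $\lambda$ that satisfies every edge, and let $f_v$ be the basis vector at $(\lambda(v_1),\dots,\lambda(v_k))$.

For soundness, suppose that $f\in H$ has $\|f_v\|_\infty>\eta\|f_v\|$ for more than an $\eta$ fraction of the $v$. Fix such a $v$, put $r=\|f_v\|$, and choose $\ell(v)$ with $|f_v(\ell(v))|>\eta r$. The set
\[
C=\{\ell:|f_v(\ell)|\ge\eta r/(4R)\}
\]
has size at most $(4R/\eta)^2$. Call $(v,i)$ \emph{good} if no two distinct elements of $C$ differ only in coordinate $i$. There are at most $k/2$ pairs in $C$, so $(v,i)$ is good for at least half of the $i$.

Let $(v,i)$ be good, and let $e$ be any edge at $v_i$. A fiber of $\pi_{i,e}$ has at most $R$ elements. At most one of them is in $C$, and those outside $C$ contribute at most $\eta r/4$ in absolute value to the sum. So the image of $f_v$ has absolute value more than $3\eta r/4$ at $\pi_{i,e}(\ell(v))$. Any entry of the image that is this large has, in its fiber, an entry of $f_v$ of absolute value more than $\eta r/2$. There are at most $q=\lfloor4/\eta^2\rfloor$ of these. Hence $\pi_{i,e}(\ell(v))$ is among the positions of the $q$ largest entries of the image in absolute value, however ties are broken.

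By averaging, fix $i$ and $v_{-i}$ so that $(v,i)$ is good for more than an $\eta/2$ fraction of the choices of $v_i\in U$. Label each such $v_i$ by the $i$-th coordinate of $\ell(v)$. For each non-isolated $u'\in U'$, pick at random one of the $q$ largest positions of the image determined by $(i,v_{-i},u')$, and label $u'$ by its $i$-th coordinate. The expected fraction of satisfied edges exceeds $\eta/(2q)\ge\gamma$. So $\varphi$ is satisfiable.
\end{proof}

\paragraph{From subspaces to points.}
Given $H\subseteq\R^{V\times\Lambda}$, we may assume that $N=|V|$ is a perfect square, by repeating every block $|V|$ times. Let $\Pi$ be the orthogonal projection onto $H$. It is rational and can be computed in polynomial time. For $v\in V$ and $y\in\R^\Lambda$, define the point $x(v,y)=\sqrt N\,\Pi(e_v\otimes y)$. For any $w\in\R^{V\times\Lambda}$, the block vector $f=\sqrt N\,\Pi w$ satisfies
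\begin{equation}\label{eq:points}
f\in H,\qquad\av f\le\|w\|,\qquad\ip{w,x(v,y)}=\ip{f_v,y}.
\end{equation}
A dictator $f\in H$ arises in this way from the unit vector $w=f/\sqrt N$.

\subsection{Reduction to separable FHP}

The natural choice of $y$ is a random sign vector. But then $\ip{f_v,y}$ may be supported on a lattice and avoid a small interval around $0$. A one-dimensional perturbation removes this obstacle.

\begin{claim}\label{cl:local}
Let $0<\tau\le1/100$. Let $s,s'$ be uniform in $\{\pm1\}^\Lambda$ and let $t$ be uniform in $[-\tau,\tau]$, all independent. If $u\in\R^\Lambda$ is a unit vector with $\|u\|_\infty\le\tau^3$, then for every $\beta>0$,
\[
\Pr\big[|\ip{u,s+ts'}|<\beta\big]\ge(1-9\sqrt\tau)\,G(\beta).
\]
\end{claim}

\begin{proof}
Put $A=\ip{u,s}$ and $B=\ip{u,s'}$. By Berry--Esseen, each of them falls in any given interval with the Gaussian probability, up to an error of $2\tau^3$. In particular $\Pr[|B|<\tau]\le\tau$. Conditioned on a value of $B$ with $|B|\ge\tau$, the density of $A+tB$ at $y$ is
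\[
\frac{\Pr_A\big[|A-y|\le\tau|B|\big]}{2\tau|B|}\ \ge\ \phi(y)-\tau|B|-\tau,
\]
because $\phi$ is $1$-Lipschitz. Average over these values of $B$, use $\E|B|\le1$, and integrate over $|y|<\beta$. This gives
\[
\Pr[|A+tB|<\beta]\ge G(\beta)-6\tau\beta.
\]
If $\beta\le\tau^{-1/2}$, then $6\tau\beta\le6\sqrt\tau\min(\beta,1)\le9\sqrt\tau\,G(\beta)$, as needed. For larger $\beta$ the probability is at least $G(\tau^{-1/2})-6\sqrt\tau\ge1-\tau-6\sqrt\tau\ge1-9\sqrt\tau$.
\end{proof}

\begin{theorem}\label{thm:hard1}
For every $\eps\in(0,1)$, given $n$ points and a number $\theta_0>0$, it is NP-hard to distinguish between the following cases.
\begin{itemize}
\item Completeness: some hyperplane has margin at least $\theta_0$ on all the points.
\item Soundness: for every hyperplane and every $\alpha\in(0,1]$, at least $(1-\eps)G(\alpha)n-n^\eps$ points have margin less than $\alpha\theta_0$.
\end{itemize}
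\end{theorem}

\begin{proof}
Choose a rational $\tau\in(0,1/100]$ with $(1-9\sqrt\tau)(1-\tau)^3\ge1-\eps$. Apply Theorem~\ref{thm:sub} with $\eta=\tau^3$, and let $m=(4^{|\Lambda|}N)^{\lceil1/\eps\rceil}$. The points are
\[
x(v,s+ts'),\qquad v\in V,\quad s,s'\in\{\pm1\}^\Lambda,
\]
where $t$ ranges over the midpoints of the $m$ equal subintervals of $[-\tau,\tau]$. Thus $n=4^{|\Lambda|}Nm$ and $n/m\le n^\eps$. Let $\theta_0=1-\tau$.

Completeness follows from~\eqref{eq:points}, since every entry of $s+ts'$ has absolute value at least $1-\tau$.

For soundness, let $w$ be a unit vector and let $f$ be as in~\eqref{eq:points}. Put $\beta=\alpha\theta_0$. The set $V'$ of those $v$ with $\|f_v\|_\infty\le\tau^3\|f_v\|$ has density $p\ge1-\tau$ in $V$. For fixed $v,s,s'$, the values of $t$ with $|\ip{f_v,s+ts'}|<\beta$ form an interval. So replacing a continuous $t$ by the midpoints changes the probability of this event by at most $1/m$. By Claim~\ref{cl:local}, for each $v\in V'$ a fraction at least
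\[
(1-9\sqrt\tau)\,G(\beta/\|f_v\|)-1/m
\]
of the points belonging to $v$ have margin less than $\beta$. This also holds when $f_v=0$.

Since $\E_{v\in V'}\,p\|f_v\|^2\le1$, Lemma~\ref{lem:gauss}(a) gives
\[
\E_{v\in V'}\,G(\beta/\|f_v\|)\ge G(\sqrt p\,\beta)\ge(1-\tau)^2G(\alpha).
\]
The number of points with margin less than $\beta$ is therefore at least $(1-9\sqrt\tau)(1-\tau)^3G(\alpha)n-n/m$.
\end{proof}

\begin{remark}
Take $\alpha=n^{-1+2\eps}$ with $\eps<1/2$. In the second case every hyperplane then has a point of margin less than $n^{-1+2\eps}\theta_0$. This answers the question of~\cite{KLLSW} about constant factor approximation in the negative.
\end{remark}

\subsection{Bounding the norms of the blocks}

Theorem~\ref{thm:sub} does not prevent $f$ from being long on some blocks and zero on the others. By Lemma~\ref{lem:gauss}(a), this does not help in the separable case. When $c$ is small it would help a great deal, because a Gaussian tail grows quickly with the variance. The next theorem rules it out.

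\begin{theorem}\label{thm:flat}
For every $\delta\in(0,1)$ there are a finite set $\Lambda$ and a polynomial time reduction that maps a formula $\varphi$ to a set $V$ and a rational subspace $H\subseteq\R^{V\times\Lambda}$, such that:
\begin{itemize}
\item Completeness: if $\varphi$ is satisfiable, $H$ contains a dictator.
\item Soundness: otherwise, for every $f\in H$, all but a $\delta$ fraction of the $v\in V$ satisfy
\[
\|f_v\|_\infty\le\delta\av f\qquad\text{and}\qquad\|f_v\|\le(1+\delta)\av f.
\]
\end{itemize}
\end{theorem}

The idea is to assemble each new block from slices of many independently chosen old blocks. Its squared norm is then a sum of independent terms. Short old blocks contribute small terms, whose sum is concentrated. Very long old blocks are too rare to be chosen. We deal with the intermediate lengths by choosing the scale at random. We first need a vector valued form of Theorem~\ref{thm:sub}.

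\begin{claim}\label{cl:vector}
Let $H$ be produced by Theorem~\ref{thm:sub} from an unsatisfiable formula. Let $f:V\times\Lambda\to\R^m$ be such that each of its $m$ coordinate functions is in $H$. Then
\[
\E_v\max_\ell\|f_v(\ell)\|\le3\sqrt\eta\,\Big(\E_v\sum_\ell\|f_v(\ell)\|^2\Big)^{1/2}.
\]
\end{claim}

\begin{proof}
For a scalar valued $f'\in H$, soundness and Cauchy--Schwarz give $\E_v\|f'_v\|_\infty\le(\eta+\sqrt\eta)\av{f'}\le2\sqrt\eta\av{f'}$. Apply this to $f'=\ip{f,h}$, where $h$ is a standard Gaussian vector in $\R^m$. We get
\[
\sqrt{2/\pi}\ \E_v\max_\ell\|f_v(\ell)\|\le\E_h\E_v\|f'_v\|_\infty\le2\sqrt\eta\,\big(\E_h\av{f'}^2\big)^{1/2}.
\]
Finally, $\E_h\av{f'}^2=\E_v\sum_\ell\|f_v(\ell)\|^2$ and $2\sqrt{\pi/2}<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $J=\lceil23/\delta^5\rceil$ and $K_1=1$. For $j=1,\dots,J$ in turn, define
\[
\eta_j=(3JK_j^2)^{-2},\qquad K_{j+1}=JL_jK_j,
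\]
where $L_j$ is the size of the label set in Theorem~\ref{thm:sub} for $\eta=\eta_j$. Apply that theorem to $\varphi$ with each $\eta_j$, and take $JK_j$ copies of the result. We call these copies the \emph{factors of level $j$}. Denote factor $i$ by $(V_i,\Lambda_i,H_i)$, and form the products over all factors of all levels:
\[
V^*=\prod_iV_i,\qquad\Lambda=\prod_i\Lambda_i,\qquad H^*=\bigotimes_iH_i\subseteq\R^{V^*\times\Lambda}.
\]
The number of factors and the set $\Lambda$ depend only on $\delta$.

The new blocks are indexed by the outcomes $\omega$ of the following experiment. Choose uniformly a level $j$, then a factor $i$ of level $j$, and then $u\in V_i$. For each $l\in\Lambda_i$ independently, choose $v^l$ uniformly among the elements of $V^*$ whose $i$-th coordinate is $u$. For $f\in\R^{V^*\times\Lambda}$, define the \emph{spliced} vector $\mathcal Sf$ by
\[
(\mathcal Sf)_\omega(\ell)=f_{v^{\ell_i}}(\ell)\qquad(\ell\in\Lambda).
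\]
The probabilities of the outcomes have a common denominator of polynomial size. By repeating outcomes, we may therefore regard $\omega$ as uniform in a set $V$ of polynomial size. The map $\mathcal S$ is linear, and we let $H=\mathcal SH^*$. Given $i$, each $v^l$ is uniform in $V^*$. Hence, for every $f\in\R^{V^*\times\Lambda}$,
\begin{equation}\label{eq:iso}
\E\big[\|(\mathcal Sf)_\omega\|^2\ \big|\ i\big]=\av f^2.
\end{equation}

\emph{Completeness.} Take a dictator in each $H_i$, and let $\lambda_i(u)$ be the position of the $1$ in its block $u$. Let $f\in H^*$ be the tensor product of these dictators. If $(\mathcal Sf)_\omega(\ell)\ne0$, then $\ell_i$ equals $l=\lambda_i(u)$. So $(\mathcal Sf)_\omega=f_{v^l}$, which is a basis vector.

\emph{Soundness.} By~\eqref{eq:iso} and scaling, it suffices to consider $\mathcal Sf$ for $f\in H^*$ with $\av f=1$. Put $\rho(v)=\|f_v\|^2$. Once the level $j$ is chosen, split $f=f^{\rm lo}+f^{\rm mid}+f^{\rm hi}$ by placing block $v$ in the first, second or third part according as
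\[
\rho(v)\le K_j,\qquad K_j<\rho(v)\le K_{j+1},\qquad\text{or}\qquad\rho(v)>K_{j+1}.
\]
The three parts need not lie in $H^*$. By Markov's inequality and a union bound over the $L_j$ blocks $v^l$,
\begin{equation}\label{eq:hi}
\Pr\big[(\mathcal Sf^{\rm hi})_\omega\ne0\big]\le\max_jL_j/K_{j+1}\le1/J.
\end{equation}
The intervals $(K_j,K_{j+1}]$ are disjoint, so~\eqref{eq:iso} gives
\begin{equation}\label{eq:mid}
\E\|(\mathcal Sf^{\rm mid})_\omega\|^2=\frac1J\sum_j\E_v\big[\rho(v)\mathbf 1\{K_j<\rho(v)\le K_{j+1}\}\big]\le1/J.
\end{equation}

We turn to $y=(\mathcal Sf^{\rm lo})_\omega$. Fix $j$ and $i$. For $v\in V^*$ and $l\in\Lambda_i$, let $r_l(v)$ be the norm of the slice $(f_v(\ell))_{\ell:\,\ell_i=l}$. If we fix all coordinates of $v$ and of $\ell$ except the $i$-th, then $f$ becomes an element of $H_i$. So for each fixed $v_{-i}$, Claim~\ref{cl:vector} applies to the slices. Averaging over $v_{-i}$ and using Jensen's inequality, we obtain
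\[
\E_v\max_lr_l(v)\le3\sqrt{\eta_j}=1/(JK_j^2).
\]
Let $m_l=r_l(v^l)^2\,\mathbf 1\{\rho(v^l)\le K_j\}$, which is the squared norm of the $l$-th slice of $y$. If $\rho(v)\le K_j$, then $\sum_lr_l(v)^4\le K_j^{3/2}\max_lr_l(v)$. Therefore
\begin{equation}\label{eq:four}
\E\big[\|y\|_\infty^4\ \big|\ i\big]\le\E\Big[\sum_lm_l^2\ \Big|\ i\Big]\le K_j^{3/2}\,\E_v\max_lr_l(v)\le1/J.
\end{equation}

Let $\rho_j=\rho\,\mathbf 1\{\rho\le K_j\}$. Given $i$ and $u$, the terms of $\|y\|^2=\sum_lm_l$ are independent, and their sum has mean $h_i(u)=\E_v[\rho_j(v)\mid v_i=u]$. So~\eqref{eq:four} implies $\E(\|y\|^2-h_i(u))^2\le1/J$.

The functions $v\mapsto h_i(v_i)-\E_v\rho_j$, for $i$ of level $j$, are the projections of $\rho_j-\E_v\rho_j$ onto mutually orthogonal subspaces of $L_2(V^*)$. Hence
\[
\sum_{i\text{ of level }j}\Var h_i\le\Var\rho_j\le K_j\,\E_v\rho=K_j.
\]
There are $JK_j$ factors of level $j$, so the average of $\Var h_i$ is at most $1/J$. Adding the two variances,
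\begin{equation}\label{eq:norm}
\E\big(\|y\|^2-\E_v\rho_j\big)^2\le2/J,\qquad\text{where }\E_v\rho_j\le1.
\end{equation}

By~\eqref{eq:hi}--\eqref{eq:norm} and Markov's inequality, the four statements
\[
(\mathcal Sf^{\rm hi})_\omega=0,\qquad\|(\mathcal Sf^{\rm mid})_\omega\|\le\delta/2,\qquad\|y\|_\infty\le\delta/2,\qquad\|y\|^2\le1+\delta
\]
all hold except with probability $(1+4\delta^{-2}+16\delta^{-4}+2\delta^{-2})/J\le\delta$. Together they give $\|(\mathcal Sf)_\omega\|_\infty\le\delta$ and $\|(\mathcal Sf)_\omega\|\le1+\delta$.
\end{proof}

\subsection{Reduction to non-separable FHP}

\begin{theorem}\label{thm:hard2}
Fix $c\in(0,1]$, $\alpha\in(0,1)$ and $\eps>0$. Given $n$ points and a number $\theta>0$, it is NP-hard to distinguish between the following cases.
\begin{itemize}
\item Completeness: some hyperplane has margin at least $\theta$ on at least $cn$ points.
\item Soundness: every hyperplane has margin at least $\alpha\theta$ on at most $(F(c,\alpha)+\eps)n$ points.
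\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:F}(c), there are $\alpha'\in(0,\alpha)$ and a $c$-feasible model $(P,Q,\xi)$ such that
\begin{equation}\label{eq:model}
\Pr[|aP+bQg|\ge\alpha']\le F(c,\alpha)+\eps/4\qquad\text{whenever }a^2+b^2\le1.
\end{equation}
Let $(a^*,b^*)$ be a pair that witnesses feasibility. Fix a rational $\zeta\in(0,\eps/4]$ with $\alpha-3\zeta>\alpha'$. Apply Theorem~\ref{thm:flat} with a constant $\delta\le\eps/4$, which will be chosen small in terms of the model, $\alpha-3\zeta-\alpha'$ and $\eps$.

Given $(P,Q)$, let $\Xi\in\R^\Lambda$ have independent coordinates, each with the conditional law of $\xi$. The gadget is the random vector $(P,Q\Xi)$, whose law does not depend on the input formula. For each $\ell\in\Lambda$, the event $E_\ell=\{|a^*P+b^*Q\Xi_\ell|\ge1\}$ has probability at least $c$. Some atom of the gadget lies in all the $E_\ell$, since the coordinates of $\Xi$ may coincide.

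We make the gadget rational. Round the probabilities of the other atoms down to rationals, moving a total mass of at most $\zeta$ to this atom. This decreases no $\Pr[E_\ell]$. Then move each atom to a rational vector within distance $\zeta$. Call the resulting random vector $(y_0,y)$.

The points are $(y_0,x(v,y))\in\R\times\R^{V\times\Lambda}$, for all $v\in V$ and all atoms $(y_0,y)$, with multiplicities proportional to the probabilities. Let $\theta=1-\zeta$.

For completeness, let $f\in H$ be a dictator, and let $w=(a^*,b^*f/\sqrt N)$. If $f_v=e_\ell$, the inner product of $w$ with $(y_0,x(v,y))$ is $a^*y_0+b^*y_\ell$. This has absolute value at least $1-\zeta$ with probability at least $c$. Since $\|w\|\le1$, normalizing $w$ can only increase these values.

For soundness, let $(w_0,w)$ be a unit vector, and let $f$ be as in~\eqref{eq:points}, so that $w_0^2+\av f^2\le1$. Fix a block $v$ that satisfies the conclusion of Theorem~\ref{thm:flat}, and put $\sigma=\|f_v\|$. Then
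\[
\|f_v\|_\infty\le\delta\qquad\text{and}\qquad w_0^2+\sigma^2\le(1+\delta)^2.
\]
Moving the atoms changed each inner product by at most $2\zeta$. So the fraction of the points belonging to $v$ that have margin at least $\alpha\theta$ is at most
\[
\zeta+\Pr\big[|w_0P+Q\ip{f_v,\Xi}|\ge\alpha-3\zeta\big].
\]

We compare $\ip{f_v,\Xi}$ with $\sigma g$; the implied constants depend only on the model. If $\sigma\ge\sqrt\delta$, then by Berry--Esseen their conditional distribution functions given $(P,Q)$ differ by $O(\delta/\sigma)=O(\sqrt\delta)$. If $\sigma<\sqrt\delta$, then by Chebyshev's inequality $|Q\ip{f_v,\Xi}|$ and $|Q\sigma g|$ are both at most $\delta^{1/4}$, except with probability $O(\sqrt\delta)$. In either case, for small enough $\delta$,
\[
\Pr\big[|w_0P+Q\ip{f_v,\Xi}|\ge\alpha-3\zeta\big]\le\Pr\big[|w_0P+\sigma Qg|\ge(1+\delta)\alpha'\big]+\eps/4.
\]
By~\eqref{eq:model} with $(a,b)=(w_0,\sigma)/(1+\delta)$, the right side is at most $F(c,\alpha)+\eps/2$. Adding $\zeta$, and $\delta$ for the exceptional blocks, gives at most $F(c,\alpha)+\eps$.
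\end{proof}

\section{Discussion}

Several questions remain. For $c<1$ we have no closed form for the threshold $F(c,\alpha)$. Lemma~\ref{lem:F} evaluates it within a factor of $2$, and within an additive $O(\alpha^2)$. Our non-separable results also leave out the endpoint $\alpha=1$.

The reductions produce instances whose size is a polynomial of very large degree. The reduction of~\cite{KLLSW} from bounded occurrence MAX-3SAT has a small gap, but it has linear size. It would be interesting to know whether beating the Gaussian threshold requires time nearly exponential in $1/\theta^2$ for points in the unit ball.

\appendix

\section{Proofs of Lemmas~\ref{lem:gauss} and~\ref{lem:F}}\label{app}

For $\beta>0$ let $\psi_\beta(s)=T(\beta/\sqrt s)$, with $\psi_\beta(0)=0$. Its derivative is $\beta s^{-3/2}\phi(\beta/\sqrt s)$. Differentiating again shows that $\psi_\beta$ is convex on $[0,\beta^2/3]$ and concave on $[\beta^2/3,\infty)$.

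\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
(a) It suffices to show that $\psi_\beta(s)\le T(\beta)+\beta\phi(\beta)(s-1)$ for all $s\ge0$, and then to take expectations with $s=\sigma^2$. The right side is the tangent at $s=1$, so the inequality holds on $[\beta^2/3,\infty)$. It holds at $s=0$ because $T(\beta)-\beta\phi(\beta)\ge T(1)-\phi(1)>0$. By convexity it then holds on $[0,\beta^2/3]$.

(b) We may assume that $m,\sigma\ge0$. The case $m=1$ is trivial. For $m\in[0,1)$ and $\sigma=\sqrt{1-m^2}$,
\[
\frac{d}{dm}\Pr[|m+\sigma g|<\beta]=\sigma^{-3}\,\phi\Big(\frac{\beta+m}{\sigma}\Big)\Big(1+\beta m-(1-\beta m)\,e^{2\beta m/\sigma^2}\Big).
\]
This is at most $0$, because $\ln\frac{1+x}{1-x}\le\frac{2x}{1-x^2}\le\frac{2x}{\sigma^2}$ for $x=\beta m$. So the probability is largest at $m=0$, where it equals $G(\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
\emph{Upper bounds.} There is a random variable $s\in[0,1]$, with at most two values, such that $\E s=c$ and $\E\psi(s)=\check\psi(c)$. Take $P=0$ and $Q=\sqrt s$. Given $s>0$, let $Q\xi$ equal each of $\pm1$ with probability $s/2$, and $0$ otherwise. Given $s=0$, let $\xi$ be a random sign. This model is $c$-feasible, and the supremum in Definition~\ref{def:F} equals $\E\psi(s)$. Hence $F(c,\alpha)\le\check\psi(c)\le c\,\psi(1)=c\,T(\alpha)$.

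As $c\to0$, both $\psi(c)$ and $\psi'(c)$ tend to $0$. So for small $c$ the tangent at $c$ stays below $\psi(\alpha^2/3)$ on $[0,1]$. It also lies below $\psi$ on $[0,\alpha^2/3]$, by convexity. Thus it lies below $\psi$ on $[0,1]$, and $\check\psi(c)=\psi(c)$.

\emph{Lower bounds.} Take a $c$-feasible model and a pair $(a,b)$ that witnesses feasibility. Condition on $(P,Q)$, and put
\[
m=|aP|,\qquad\sigma=|b|Q,\qquad q=\Pr[|aP+bQ\xi|\ge1\mid P,Q],\qquad r=\Pr_g[|m+\sigma g|\ge\alpha].
\]
We know that $\E q\ge c$, and we want to bound $\E r$ from below.

First, $r\ge\psi(q)/2$. This is clear if $m\ge\alpha$ or $q=0$. Otherwise Chebyshev's inequality gives $q\le\sigma^2/(1-m)^2$. So $(\alpha-m)/\sigma\le\alpha(1-m)/\sigma\le\alpha/\sqrt q$, and $r\ge\Pr[g\ge\alpha/\sqrt q]=\psi(q)/2$. The function $\check\psi$ is convex and nondecreasing, so Jensen's inequality gives the lower bound in (a).

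Second, $r\ge T(\alpha)(q-\alpha^2)/(1-\alpha^2)$. This is clear if $q<\alpha^2$. Otherwise $m^2+\sigma^2\ge q\ge\alpha^2$, and Lemma~\ref{lem:gauss}(b) gives $r\ge\psi(m^2+\sigma^2)\ge\psi(q)$. The inequality now follows from the concavity of $\psi$ on $[\alpha^2,1]$. Taking expectations gives the lower bound in (b).

\emph{Continuity in $c$.} Clearly $F$ is nondecreasing in $c$. Let $c'<c$, and take a $c'$-feasible model with witness $(a,b)$. With probability $(c-c')/(1-c')$, replace it by a model in which $|aP+bQ\xi|=1$ always. The mixture is $c$-feasible, so $F(c,\alpha)\le F(c',\alpha)+(c-c')/(1-c')$. This proves continuity on $(0,1)$. Continuity at $c=1$ follows from (b).

\emph{Continuity in $\alpha$.} Let $\kappa=(1-\alpha)/3$ and $0<\zeta\le\kappa/10$. Since $F$ is nonincreasing in $\alpha$, it suffices to prove that
\begin{equation}\label{eq:lip}
F(c,(1-\zeta)\alpha)\le F(c,\alpha)+O(\zeta/\kappa)
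\end{equation}
with an absolute constant. We use three properties of $p(m,\sigma,t)=\Pr[|m+\sigma g|\ge t]$.
\begin{enumerate}
\item[(i)] It is nondecreasing in $|m|$.
\item[(ii)] Multiplying $\sigma$ by $1+\lambda$, where $|\lambda|\le1/2$, changes it by $O(|\lambda|)$. This is a bound on the total variation distance between the two normal laws.
\item[(iii)] If $|m|\ge t+\kappa$, lowering $t$ by at most $\zeta$ changes it by $O(\zeta/\kappa)$. Indeed, a normal density is at most $1/\kappa$ at distance $\kappa$ or more from its mean.
\end{enumerate}

Take a $c$-feasible model, and call an outcome \emph{light} if $|P|\le1-\kappa$. Define a new model by replacing $(P,Q)$ with $((1-\zeta)P,(1+\zeta/\kappa)Q)$ on the light outcomes. The new model is $c$-feasible with the same witness $(a,b)$. To see this, suppose that $aP+bQ\xi\ge1$ on a light outcome. Then $bQ\xi\ge\kappa$, so the value changes by $-\zeta aP+(\zeta/\kappa)bQ\xi\ge0$. The case $aP+bQ\xi\le-1$ is symmetric.

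Now fix any $(a,b)$ in the unit disc, and consider the Gaussian probability of the new model at threshold $(1-\zeta)\alpha$. We express it in terms of the old $P$ and $Q$. After dividing by $1-\zeta$ and using (ii), a light outcome contributes $p(aP,|b|Q,\alpha)+O(\zeta/\kappa)$. Any other outcome contributes $p(aP,|b|Q,(1-\zeta)\alpha)$.

If $|a|>1-\kappa$, the outcomes that are not light have $|aP|\ge1-2\kappa=\alpha+\kappa$. By (iii), they also contribute $p(aP,|b|Q,\alpha)+O(\zeta/\kappa)$.

If $|a|\le1-\kappa$, put $a'=a/(1-\zeta)$ and $b'=b\sqrt{1-3\zeta/\kappa}$. Since $1-a^2\ge\kappa$,
\[
a'^2+b'^2\le a^2+3\zeta+(1-3\zeta/\kappa)(1-a^2)\le1.
\]
By (i) and (ii), every outcome contributes at most $p(a'P,|b'|Q,\alpha)+O(\zeta/\kappa)$.

In both cases the total is at most the supremum for the old model at threshold $\alpha$, plus $O(\zeta/\kappa)$. This proves~\eqref{eq:lip}.
\end{proof}

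\end{document}
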